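\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
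\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Exact dimensions of Hecke eigenspaces with wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kashyap and Zveryk bounded the dimensions of the Hecke eigenspaces at one point of a curve for $\PGL_2$ with arbitrary ramification, and computed them for generic eigenvalues. We prove exact formulas in any rank that remain valid at non-generic eigenvalues. The level is arbitrary, also at the Hecke point. The dimension is a sum over Levi subgroups of dimensions of spaces of cusp forms. For a split semisimple group this holds at all regular eigenvalues that do not come from the residual spectrum, in particular at all regular tempered ones. For $\PGL_n$ a weighted form holds outside explicit hypersurfaces. For $\PGL_2$ and $\PGL_3$ we also treat these hypersurfaces. For $\PGL_3$ an extra term appears there, which counts vanishing central values of Hecke $L$-functions.
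\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Hecke operators at a closed point $x$ of a curve over a finite field $k$ act on functions on the set $\Bun_{G,D}(k)$ of $G$-bundles with level structure along a divisor $D$. Each of them is the adjacency operator of an infinite graph, and one would like to know how many eigenfunctions there are with a given eigenvalue. These graphs were introduced by Lorscheid \cite{Lor}. Eigenspaces on the projective line were computed in \cite{AB}, and graphs for $\PGL_3$ on elliptic curves in \cite{ALP}.

For $G=\PGL_2$, any curve and any $D$, Kashyap and Zveryk \cite[Theorem 1.3]{KZ1} proved that the $\lambda$-eigenspace of the Hecke graph $\Gamma$ satisfies
\begin{equation}\label{eq:KZ}
N\le\dim_\lambda\Gamma\le N+\dim_\lambda\Gamma'.
\end{equation}
Here $N$ is explicit, $\Gamma'$ is a finite subgraph, and $\lambda\ne0$ if $x\in\supp D$. This gives the dimension outside the spectrum of $\Gamma'$. Other types of level structure are treated in \cite{KZ2}. For $\PGL_2$ and $x\notin\supp D$, an exact formula goes back to Li \cite[Theorem 7.1]{Li}, as is recalled in \cite{KZ1}.

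We replace \eqref{eq:KZ} by an equality and extend it to groups of any rank. Our main interest is in the eigenvalues where the dimension exceeds its generic value.

\subsection{Main results}
Let $G$ be a split semisimple group with maximal torus $T$ and Weyl group $W$. Write $D=D'+d[x]$ with $d\ge0$ and $x\notin\supp D'$. Systems of eigenvalues at $x$ are given by characters $\chi$ of $T(F_x)$ of level $d$. For $d=0$ we get all systems in this way, and for $d\ge1$ we get those in which no eigenvalue is zero. Let $\dim_\chi$ be the dimension of the joint eigenspace. Precise definitions are in Section~\ref{s:notation}.

Let $\cM$ be the finite set of Levi subgroups containing $T$. For $M\in\cM$ and a parabolic subgroup $P$ with Levi subgroup $M$, put
\[
c_M:=|G(\cO_{D'})/P(\cO_{D'})|,\qquad
s_M(\chi):=\dim\{\text{cuspidal $\chi$-eigenforms on }\Bun_{M,D}(k)\}.
\]
The number $c_Ts_T(\chi)$ is elementary, and it accounts for the constant $N$ in \eqref{eq:KZ}; see \eqref{eq:N}.

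We call $\chi$ {\bfseries regular} if its stabilizer $W_\chi\subset W$ is trivial. We call it {\bfseries resonant} if
\[
\chi\circ\check\alpha=|\cdot|_x^{-1}
\]
for some root $\alpha$, where $\alpha$ is required to be positive when $d\ge1$. We call it {\bfseries residual} if it occurs in a representation induced from a residue of a cuspidal Eisenstein series on a Levi subgroup (Definition~\ref{def:residual}).

\begin{theorem}\label{t:A}
Let $G$, $D$ and $x$ be arbitrary. For every regular $\chi$,
\begin{equation}\label{eq:main}
\dim_\chi\ \ge\ \sum_{M\in\cM}c_M\,s_M(\chi).
\end{equation}
Equality holds if $\chi$ is not residual, and in particular if $\chi$ is unitary. If $G$ has rank two, it also holds if $\chi$ is not resonant.
\end{theorem}

For $\PGL_n$ we make the exceptional set explicit and remove the regularity assumption. Let $e_M(\chi)$ be the dimension of the quotient of the ring of polynomials on $X^*(M)\otimes\CC$ by the ideal generated by the restrictions of the $W_\chi$-invariant polynomials on $X^*(T)\otimes\CC$ without constant term. Put
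\[
\kappa_M(\chi):=\frac{e_M(\chi)}{[W_\chi:W_\chi\cap W_M]},
\]
where $W_M$ is the Weyl group of $M$. For $\PGL_n$ this weight is $1$ if $\chi$ is regular or $M\in\{T,G\}$.

\begin{theorem}\label{t:B}
Let $G=\PGL_n$, and let $D$ and $x$ be arbitrary. For every non-resonant $\chi$,
\[
\dim_\chi=\sum_{M\in\cM}\kappa_M(\chi)\,c_M\,s_M(\chi).
\]
\end{theorem}

For $n\le3$ we can include the resonant eigenvalues. For $n=3$, write $\chi$ as a triple of characters of $F_x^\times$. Let $z(\chi)$ be the number of Hecke characters $\omega$ of conductor at most $D$ such that $L(\frac12,\omega^3)=0$ and $\chi$ is a permutation of
\[
\bigl(\omega_x|\cdot|_x^{-1/2},\ \omega_x|\cdot|_x^{1/2},\ \omega_x^{-2}\bigr).
\]
When $d\ge1$, we require that the first of these three characters precede the second in $\chi$.

\begin{theorem}\label{t:C}
Let $D$ and $x$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
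\item Let $G=\PGL_2$, let $\Phi$ be the adjacency operator of $\Gamma$, and let $\lambda\in\CC$, with $\lambda\neq0$ if $d\ge1$. Then
\[
\dim_\lambda\Gamma=N+\dim\{\text{cusp forms $f$ with }\Phi f=\lambda f\},
\]
and $\Phi-\lambda$ is surjective if and only if the last term vanishes. If $d\ge1$, then $\dim_0\Gamma=\infty$.
\item Let $G=\PGL_3$. For every $\chi$,
\[
\dim_\chi=\sum_{M\in\cM}\kappa'_M(\chi)\,c_M\,s_M(\chi)+|\PP^2(\cO_{D'})|\cdot z(\chi),
\]
where $\kappa'_M(\chi)=1$ if $d\ge1$ and $\chi$ is resonant, and $\kappa'_M(\chi)=\kappa_M(\chi)$ otherwise.
\end{enumerate}
\end{theorem}

It was tentatively suggested in \cite[\S4.2]{KZ1} that the lower bound in \eqref{eq:KZ} is always attained. Part (i) says exactly when it is. The natural corrected guess is that \eqref{eq:main} is always an equality. This is false for every simple group of rank at least two, so an exceptional set is unavoidable in Theorems~\ref{t:A} and~\ref{t:B}.

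\begin{theorem}\label{t:D}
Suppose that the curve has positive genus and that $G$ has a simple factor of rank at least two. Then for all $D$ and $x$ there is a regular $\chi$ for which \eqref{eq:main} is strict.
\end{theorem}

All of these results are deduced from Theorem~\ref{t:lattice}, which expresses $\dim_\chi$ through intertwining operators for every $G$ and every $\chi$. We do not reduce that expression to a closed formula in all cases. In particular, resonant eigenvalues for $\PGL_n$ with $n\ge4$ remain open, and for general $G$ we do not prove that residual eigenvalues are resonant.

Our method does not use the shape of the graphs. It rests on the theory of Eisenstein series of Langlands and Morris, in the form given in \cite{MW}. The description of automorphic forms by derivatives of Eisenstein series modulo functional equations is due to Franke \cite{Fr} over number fields; for function fields see \cite[Appendix II]{MW}. For $\GL_n$ and $D=0$, the isomorphism \eqref{eq:shuffle} below is essentially the shuffle description of the Hall algebra in \cite{KSV}. The configuration behind $z(\chi)$ is known in that setting as a wheel; see \cite{NSS}. What we add is the computation of the fibers of these modules over the Hecke algebra at one, possibly ramified, point.

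\subsection{Overview}
Section~\ref{s:notation} sets up the Hecke algebras. In Section~\ref{s:lattices} we attach a sum of lattices to each cuspidal representation of a Levi subgroup, and show that at a non-residual eigenvalue one of the lattices contains the others. Section~\ref{s:PGLn} proves Theorems~\ref{t:B} and~\ref{t:C}. Section~\ref{s:general} proves Theorems~\ref{t:A} and~\ref{t:D}.

\section{Hecke operators and notation}\label{s:notation}
We use the following notation.
\begin{itemize}
\item $X$ is a smooth projective geometrically connected curve over $k=\FF_q$, with function field $F$ and ad\`ele ring $\AA$. The point $x$ has degree $r$ and uniformizer $\pi_x$, and $\nu:=|\cdot|_x$. Characters need not be unitary, and $L$-functions are complete.
\item $G$ is split semisimple over $k$, of rank $\ell$, and $B\supset T$ is a Borel subgroup.
\item $\cO_D$ is the ring of functions on $D$, and $K=\prod_yK_y$ is the kernel of $\prod_yG(\cO_y)\to G(\cO_D)$. Thus $\Bun_{G,D}(k)=G(F)\backslash G(\AA)/K$. We put $T_d:=T(F_x)\cap K_x$.
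\item For $M\in\cM$, we put $K_M:=K\cap M(\AA)$, $W(M):=N_W(M)/W_M$ and $\fa_M^*:=X^*(M)\otimes\CC$. The ring of formal power series on $\fa_M^*$ at $0$ is $S_M$.
\item $\cP(M)$ is the set of parabolic subgroups $P=MU_P$ with Levi subgroup $M$. The set of reduced roots in $U_P$ of the maximal central torus $A_M$ of $M$ is $\Sigma(P)$. We put $h_\alpha(\xi):=\langle\xi,\check\alpha\rangle$ for $\xi\in\fa_M^*$.
\item $\Lambda_M:=\{\mu(\pi_x):\mu\in X_*(A_M)\}\subset M(F_x)$.
\item Parabolic induction $\Ind_P$ and the Jacquet functor $r_B$ are normalized.
\end{itemize}

Call $t\in T(F_x)$ dominant if $|\alpha(t)|_x\le1$ for all positive roots $\alpha$. For such $t$, put
\[
(\Phi^tf)(g):=\sum_{h\in K_xtK_x/K_x}f(gh).
\]
These double cosets span a commutative algebra $\cH$. Let $\chi$ be a character of $T(F_x)/T_d$. If $d=0$, then $\cH$ is the spherical Hecke algebra, and $\chi$ defines a character of $\cH$ by the Satake isomorphism. If $d\ge1$, then $\Phi^t\Phi^{t'}=\Phi^{tt'}$, and $\chi$ defines the character $\Phi^t\mapsto\delta_B^{-1/2}(t)\chi(t)$. In both cases we denote the kernel by $\fm_\chi$.

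\begin{definition}
A {\bfseries $\chi$-eigenform} is a function on $\Bun_{G,D}(k)$ killed by $\fm_\chi$. No growth condition is imposed. The dimension of the space of $\chi$-eigenforms is $\dim_\chi$. The same definitions apply to each $M\in\cM$, with the Borel subgroup $B\cap M$.
\end{definition}

The operators of \cite{KZ1} are the $\Phi^{\mu(\pi_x)}$ for dominant coweights $\mu$. For $d\ge1$, the algebra $\cH$ is generated by them and by the finite group $T(\cO_x)/T_d$. So a joint eigenspace of the $\Phi^{\mu(\pi_x)}$ with nonzero eigenvalues is the direct sum of the $\chi$-eigenspaces over the finitely many $\chi$ with a given restriction to $\Lambda_T$. Over such a set of $\chi$, the numbers $s_T(\chi)$ add up to the order of $T(F)\backslash T(\AA)/K_T\Lambda_T$. Hence the numbers $c_Ts_T(\chi)$ add up to
\begin{equation}\label{eq:N}
N:=\bigl(r\,|\Pic^0(X)(k)|\bigr)^{\ell}\cdot
\begin{cases}
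1,&D=0,\\
|(G/B)(\cO_{D'})|\cdot|T(\cO_D)|/|T(k)|,&D\ne0.
\end{cases}
\end{equation}
For $d=0$ we simply have $c_Ts_T(\chi)=N$. For $\PGL_2$ this is the constant in \eqref{eq:KZ}.

We say that $\chi$ {\bfseries occurs} in a finite-dimensional $\cH$-module if its generalized eigenspace is nonzero. For an admissible representation $V$ of $G(F_x)$ we apply this term to $V^{K_x}$, and write $m(V,\chi)$ for the dimension of the generalized eigenspace. If $d\ge1$, the map $V^{K_x}\to(r_BV)^{T_d}$ carries $\Phi^t$ to $\delta_B^{-1/2}(t)t$ and becomes an isomorphism after inverting the $\Phi^t$ \cite[\S4.1]{Cas}. Frobenius reciprocity then gives
\begin{equation}\label{eq:Frob}
(V^{K_x}/\fm_\chi V^{K_x})^*\simeq\Hom_{G(F_x)}(V,\Ind_B\chi)\qquad(d\ge1).
\end{equation}
From now on we abbreviate $Y/\fm_\chi Y$ to $Y/\fm_\chi$.

\begin{lemma}\label{l:local}
Let $\tau$ be an irreducible smooth representation of $M(F_x)$, and let $P\in\cP(M)$. For $w\in W$, let $w\tau$ be the conjugate representation of $wMw^{-1}$.
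\begin{enumerate}[label=(\roman*)]
\item If $\chi$ occurs in $\tau$, then $\tau$ is a constituent of the principal series of $M(F_x)$ induced from $\chi$.
\item $\chi$ occurs in $\Ind_P\tau$ if and only if it occurs in some $w\tau$. If $d\ge1$, then $m(\Ind_P\tau,\chi)=\sum_{w\in W/W_M}m(w\tau,\chi)$.
\item $m(\Ind_B\chi,\chi)$ equals $1$ if $d=0$, and $|W_\chi|$ if $d\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d=0$ this is the compatibility of the Satake isomorphism with induction. For $d\ge1$, part (i) follows from \eqref{eq:Frob} for $M$, and (ii) and (iii) follow from the geometric lemma \cite[2.12]{BZ}.
\end{proof}

A {\bfseries cuspidal pair} $(M,\sigma)$ consists of $M\in\cM$ and an irreducible cuspidal automorphic representation $\sigma$ of $M(\AA)$, not necessarily unitary, with $\sigma^{K_M}\ne0$. Let $n(\sigma)$ be the multiplicity of $\sigma$ in the space of cusp forms times $\prod_{y\ne x}\dim\sigma_y^{K_{M,y}}$. The group $W$ acts on cuspidal pairs, and we call its orbits {\bfseries classes}. The stabilizer of $\sigma$ in $W(M)$ is $W_\sigma$.

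We will use Harder's theorem \cite{Har}: cuspidal functions on the part of $\Bun_{M,D}(k)$ of a fixed degree are supported on a fixed finite set. In particular, cusp forms on which $\Lambda_M$ acts by a given character form a finite-dimensional space, which is a direct sum of spaces $\sigma^{K_M}$.

\begin{lemma}\label{l:duality}
Let $\cC$ be the space of finitely supported functions on $\Bun_{G,D}(k)$. Then
\[
\dim_\chi=\dim\cC/\fm_\chi,\qquad s_M(\chi)=\sum_\sigma n(\sigma)\dim\bigl(\sigma_x^{K_{M,x}}/\fm_\chi\bigr).
\]
\end{lemma}
\begin{proof}
Let $\iota$ be a Chevalley involution of $G$ over $k$, so that $\iota(t)=t^{-1}$ on $T$. It preserves $K$ and every $M\in\cM$. The pairing $\int_{G(F)\backslash G(\AA)}f(g)\varphi(\iota g)\,dg$ identifies the space of all functions with $\cC^*$. Each $\Phi^t$ is self-adjoint, because $h\mapsto\iota(h)^{-1}$ preserves $K_xtK_x$. This gives the first formula. The same integral over $M(F)\Lambda_M\backslash M(\AA)$ is a perfect pairing on the space of cusp forms on which $\Lambda_M$ acts by $\chi$. This space contains all cuspidal $\chi$-eigenforms, and the second formula follows.
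\end{proof}

\section{Transition between eigenforms and Eisenstein series}\label{s:lattices}

\subsection{Lattices attached to a cuspidal pair}
Let $(M,\sigma)$ be a cuspidal pair. For $\xi\in\fa_M^*$, let $\sigma_\xi$ be the corresponding unramified twist. Let $\Re\sigma$ be the real vector for which $\sigma_{-\Re\sigma}$ is unitary.

For $P\in\cP(M)$, let $\cA_P(\sigma)$ be the space of functions $\varphi$ on $U_P(\AA)M(F)\backslash G(\AA)/K$ such that $m\mapsto\delta_P^{-1/2}(m)\varphi(mg)$ is a $\sigma$-isotypic cusp form for all $g$. Since $K_y$ is normal in $G(\cO_y)$, the Iwasawa decomposition gives an isomorphism of $\cH$-modules
\begin{equation}\label{eq:induced}
\cA_P(\sigma)\simeq\bigl((\Ind_P\sigma_x)^{K_x}\bigr)^{\oplus c_Mn(\sigma)}.
\end{equation}
It also identifies each $\cA_P(\sigma_\xi)$ with $\cA_P(\sigma)$ as a vector space. Let
\[
J_{Q|P}(\xi):\cA_P(\sigma_\xi)\to\cA_Q(\sigma_\xi)
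\]
be the intertwining operator, given by integration over $(U_P\cap U_Q)(\AA)\backslash U_Q(\AA)$. We need three standard facts.

\begin{enumerate}[label=(E\arabic*)]
\item The integral converges if $\Re h_\alpha(\xi)$ is large for all $\alpha\in\Sigma(P)\setminus\Sigma(Q)$, and it extends to a rational function of the twisting character. These operators commute with all Hecke operators, are compatible with left translation by $W(M)$, and satisfy $J_{P''|P'}J_{P'|P}=J_{P''|P}$. See \cite[II.1.6, IV.1.10, IV.1.12]{MW}.

\item Suppose that $\Sigma(P)\setminus\Sigma(Q)=\{\alpha\}$, and let $M_\alpha\supset M$ be the Levi subgroup with $\fa^*_{M_\alpha}=\ker h_\alpha$. Then $J_{Q|P}(\xi)$ depends only on $h_\alpha(\xi)$. At $\xi=0$ it is holomorphic if $h_\alpha(\Re\sigma)=0$, and has at most a simple pole if $h_\alpha(\Re\sigma)>0$. In the second case, the image of the residue is the space of $K$-fixed vectors of a representation induced from a sum of twists of representations in the residual spectrum of $M_\alpha$. See \cite[IV.1.11, IV.3.11, IV.3.12, IV.4.1]{MW}.

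\item In (E2), let $M=T$ and $\eta:=\sigma\circ\check\alpha$. By the usual computation for $\mathrm{SL}_2$, the operator $J_{Q|P}(\xi)$ is $L(h_\alpha,\eta)/L(1+h_\alpha,\eta)$ times a product of normalized local operators. If $h_\alpha(\Re\sigma)>0$, the local operator at $y$ is holomorphic at $0$. It is invertible there unless $\eta_y=|\cdot|_y$, in which case its image is induced from a one-dimensional representation of $M_\alpha(F_y)$.
\end{enumerate}

\begin{definition}
Put $\cL_P(\sigma):=\cA_P(\sigma)\otimes S_M$. Hecke operators act on it by the Taylor expansion of their action on $\cA_P(\sigma_\xi)$. Using the $J_{Q|P}$, we regard all the $\cL_P(\sigma)$ as lattices in one vector space over $\Frac S_M$, and we put
\[
\cL(\sigma):=\sum_{P\in\cP(M)}\cL_P(\sigma).
\]
The group $W_\sigma$ acts semilinearly on $\cL(\sigma)$ by left translation, commuting with $\cH$. The {\bfseries contribution} of the class of $(M,\sigma)$ is the number $\dim(\cL(\sigma)/\fm_\chi)^{W_\sigma}$.
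\end{definition}

\begin{theorem}\label{t:lattice}
For every $\chi$, the number $\dim_\chi$ is finite and equals the sum of the contributions of all classes.
\end{theorem}
\begin{proof}
For $P\in\cP(M)$, let $\cC_P$ be the space of finitely supported functions on $U_P(\AA)M(F)\backslash G(\AA)/K$ that are cuspidal along $M$. Put
\[
\Eis_P\varphi(g):=\sum_{\gamma\in P(F)\backslash G(F)}\varphi(\gamma g),\qquad
\cC_{[M]}:=\sum_{P\in\cP(M)}\Eis_P\cC_P\subset\cC.
\]

\emph{Step 1: $\cC=\bigoplus\cC_{[M]}$, with $M$ running over $\cM/W$.} The summands are orthogonal by \cite[II.2.1]{MW}. A function that annihilates $\Eis_P\varphi$ for all proper $P$ and all finitely supported $\varphi$ is cuspidal. If it also annihilates the finitely supported cusp forms, it vanishes by Harder's theorem. So these two kinds of functions span $\cC$. The same argument applies to each Levi subgroup, degree by degree. The claim follows by induction on the semisimple rank and transitivity of $\Eis$.

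\emph{Step 2: description of $\cC_{[M]}$.} Let $a\in\Lambda_M$ act on $\cC_P$ by $(a\varphi)(g)=\delta_P^{-1/2}(a)\varphi(ag)$. The group $\Lambda_M$ permutes the degrees freely, with finitely many orbits. By Harder's theorem, $\cC_P$ is therefore free of finite rank over $R:=\CC[\Lambda_M]$. Let $\theta$ be a character of $\Lambda_M$. The Mellin transform $\varphi\mapsto\sum_a\theta(a)^{-1}a\varphi$ identifies the fiber of $\cC_P$ at $\theta$ with $\bigoplus\cA_P(\sigma)$, summed over the $\sigma$ on which $\Lambda_M$ acts by $\theta$. Since $\xi$ is a local coordinate at $\theta$, it identifies the completion with $\bigoplus\cL_P(\sigma)$.

By (E1), the spaces $\cC_P\otimes_R\Frac R$ are identified with a single space $\cV$, on which $W(M)$ and $\cH$ act. We claim that
\begin{equation}\label{eq:shuffle}
\cC_{[M]}\simeq\Bigl(\sum_{P\in\cP(M)}\cC_P\Bigr)^{W(M)}\subset\cV
\end{equation}
as $\cH$-modules. Given $\varphi_P\in\cC_P$, put
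\[
f:=\sum_P\Eis_P\varphi_P,\qquad v:=\sum_P\sum_{w\in W(M)}w\varphi_P\in\cV.
\]
Such elements exhaust the two sides of \eqref{eq:shuffle}, so it suffices to show that $f=0$ if and only if $v=0$. For $Q\in\cP(M)$, the constant term $f_Q$ is $\sum_{P,w}J_{Q|wP}(w\varphi_P)$ by \cite[II.1.7]{MW}. By (E1), the Mellin transforms of all terms converge deep in the chamber opposite to that of $Q$, and their sum there is $v$. Thus $f_Q=0$ if and only if $v=0$. If all $f_Q$ vanish, then $\|f\|^2=\sum_P\langle f_P,\varphi_P\rangle=0$. This proves \eqref{eq:shuffle}.

\emph{Step 3: reduction modulo $\fm_\chi$.} This operation commutes with taking $W(M)$-invariants. The $R$-module $(\sum_P\cC_P)/\fm_\chi$ is a quotient of $\bigoplus_P\cC_P/\fm_\chi$. By Lemma~\ref{l:local}, it is supported on the restrictions to $\Lambda_M$ of the $W$-conjugates of $\chi$. So it is finite-dimensional and equals the sum of its completions, which is $\bigoplus_\sigma\cL(\sigma)/\fm_\chi$. The group $W(M)$ permutes these summands as it permutes the $\sigma$. We take invariants and apply Lemma~\ref{l:duality}.
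\end{proof}

\subsection{Residual eigenvalues}
The ring $S_M$ is complete and local. Hence a finite $S_M$-module $Y$ with a commuting action of $\cH$ is a direct sum of pieces lifting the generalized eigenspaces of its fiber. Let $Y_\chi$ be the piece belonging to $\chi$. The functor $Y\mapsto Y_\chi$ is exact, and $Y/\fm_\chi=Y_\chi/\fm_\chi$.

\begin{definition}\label{def:residual}
We say that $\chi$ is {\bfseries residual for $(M,\sigma)$} if, for some $P,Q,\alpha$ as in (E2) with $h_\alpha(\Re\sigma)>0$, it occurs in the image of the residue of $J_{Q|P}$ at $\xi=0$. It is {\bfseries residual} if it is residual for some cuspidal pair.
\end{definition}

\begin{proposition}\label{p:largest}
Choose $Q\in\cP(M)$ with $h_\alpha(\Re\sigma)\le0$ for all $\alpha\in\Sigma(Q)$. If $\chi$ is not residual for $(M,\sigma)$, then $\cL(\sigma)_\chi=\cL_Q(\sigma)_\chi$. In particular, this module is free over $S_M$.
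\end{proposition}
\begin{proof}
Join a given parabolic subgroup in $\cP(M)$ to $Q$ by a minimal gallery, and let $P,P'$ be consecutive terms. Then $\Sigma(P)\setminus\Sigma(P')=\{\alpha\}$ with $-\alpha\in\Sigma(Q)$, so $h_\alpha(\Re\sigma)\ge0$. It suffices to prove that $\cL_P(\sigma)_\chi\subset\cL_{P'}(\sigma)_\chi$.

By (E2), the operator $A:=h_\alpha J_{P'|P}$ maps $\cL_P(\sigma)$ to $\cL_{P'}(\sigma)$. It depends only on $h_\alpha$, so its reduction modulo $h_\alpha$ is the constant matrix $A(0)$. The image of this reduction is the $\cH$-stable module
\[
Y=(\operatorname{im}A(0))\otimes S_M/(h_\alpha),
\]
whose fiber is the $\cH$-module $\operatorname{im}A(0)$. By assumption $\chi$ does not occur in it, so $Y_\chi=0$ by Nakayama's lemma. Therefore $A$ maps $\cL_P(\sigma)_\chi$ into $h_\alpha\cL_{P'}(\sigma)_\chi$, as required.
\end{proof}

\begin{lemma}\label{l:nonresidual}
A unitary $\chi$ is not residual. A non-resonant $\chi$ is not residual for any pair $(T,\sigma)$.
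\end{lemma}
\begin{proof}
If a unitary $\chi$ occurs in $\cA_Q(\sigma)$, then $\Lambda_M$ acts on $\sigma$ by a unitary character, by Lemma~\ref{l:local}. Hence $\Re\sigma=0$, which proves the first claim.

Suppose that $\chi$ is residual for $(T,\sigma)$. By (E3) and Lemma~\ref{l:local}(ii), it occurs in a one-dimensional representation $\psi$ of some $M'(F_x)$, where $M'\in\cM$ has a single positive root $\beta$. Then $\chi=\psi\delta_{B\cap M'}^{-1/2}$, up to $W_{M'}$ if $d=0$. Since $\psi\circ\check\beta=1$, the character $\chi$ is resonant.
\end{proof}

\subsection{The contribution of one class}
Call $(M,\sigma)$ {\bfseries adapted} if $\chi$ occurs in $\sigma_x$. By Lemma~\ref{l:local}(ii), a class with no adapted pair contributes $0$. Suppose that $(M,\sigma)$ and its conjugate by $w$ are both adapted. Then $w^{-1}\chi\in W_M\chi$ by uniqueness of supercuspidal support, so $w\in W_\chi W_M$. Thus any two adapted pairs in a class are $W_\chi$-conjugate. Also, for an adapted pair every element of $W_\sigma$ has a representative in $W_\chi$.

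Use the unramified twists $\chi_\xi$, $\xi\in\fa_T^*$, as coordinates near $\chi$, and put $Z:=S_T^{W_\chi}$. The completion $\widehat\cH$ of $\cH$ at $\fm_\chi$ is then $Z$ if $d=0$, and $S_T$ if $d\ge1$. It acts on $\cL(\sigma)_\chi$.

\begin{lemma}\label{l:center}
If $(M,\sigma)$ is adapted, then the subring $Z\subset\widehat\cH$ acts on $\cL(\sigma)_\chi$ through the restriction map $Z\to S_M$.
\end{lemma}
\begin{proof}
An element $f\in\CC[T(F_x)/T_d]^W$ defines an element of the Bernstein center of $G(F_x)$ \cite[\S2]{BD}. For any smooth $V$, that element acts as $f$ on $(r_BV)^{T_d}$. If $d=0$, it acts on $V^{K_x}$ as the Hecke operator with Satake transform $f$. On $\Ind_P\sigma_{\xi,x}$ it acts by the scalar $f(\chi_\xi)$, by Lemma~\ref{l:local}(i). This proves the claim for such $f$, and they are dense in $Z$.
\end{proof}

\begin{proposition}\label{p:regular}
Let $\chi$ be regular and let $(M,\sigma)$ be adapted. Then it is the only adapted pair in its class, and it adds $n(\sigma)$ to $s_M(\chi)$. The $S_M$-module $\cL(\sigma)_\chi$ is torsion-free of rank $c_Mn(\sigma)$, and the contribution of the class is its minimal number of generators.
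\end{proposition}
\begin{proof}
Since $W_\chi=1$, the adapted pair is unique and $W_\sigma=1$. Lemma~\ref{l:local} gives $m(\sigma_x,\chi)=m(\Ind_P\sigma_x,\chi)=1$. The claims on $s_M(\chi)$ and on the rank now follow from Lemma~\ref{l:duality} and \eqref{eq:induced}. Finally, $\widehat\cH=Z=S_T$ surjects onto $S_M$. By Lemma~\ref{l:center}, $\cL(\sigma)/\fm_\chi$ is the fiber of $\cL(\sigma)_\chi$ at the maximal ideal of $S_M$.
\end{proof}

A pair $(T,\sigma)$ is adapted exactly when $\sigma_x=\chi$, and $s_T(\chi)$ is the number of such $\sigma$.

\begin{proposition}\label{p:Borel}
Assume that $d\ge1$ or that $W_\chi$ is generated by reflections. Let $(T,\sigma)$ be adapted, with $\cL(\sigma)_\chi$ free over $S_T$. Then the contribution of the class is $c_T$ times the number of adapted pairs in it.
\end{proposition}
\begin{proof}
The number of adapted pairs is $|W_\chi|/|W_\sigma|$. By assumption $\widehat\cH$ is a regular local ring of dimension $\ell$. Its rank over $Z$ is $m:=m(\Ind_B\chi,\chi)$, by Lemma~\ref{l:local}(iii).

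By Lemma~\ref{l:center}, the two actions of $Z$ on $\cL(\sigma)_\chi$ agree. Over $Z$ this module is finite, of depth $\ell$ and of rank $c_Tm|W_\chi|$. Its direct summand $Y:=\cL(\sigma)_\chi^{W_\sigma}$ has rank $c_Tm|W_\chi|/|W_\sigma|$, by Galois descent for the action of $W_\sigma$ on $\Frac S_T$. It also has depth $\ell$ over $Z$, and hence over the finite extension $\widehat\cH$. By the Auslander--Buchsbaum formula, $Y$ is free over $\widehat\cH$, of rank $c_T|W_\chi|/|W_\sigma|$. This rank equals $\dim Y/\fm_\chi$, which is the contribution.
\end{proof}

\subsection{Diagonalizing the lattices}
At residual eigenvalues we will use the following description.

\begin{lemma}\label{l:diagonal}
Suppose that $\Ind_P\sigma_y$ has no repeated composition factor for any $y\in\supp D$. Then the lattices $\cL_P(\sigma)$ have a simultaneous decomposition $\bigoplus_j\cL_{P,j}$ into lattices of rank one. There are integers $m_{\alpha,j}=-m_{-\alpha,j}$ such that $\cL_{P,j}=h_\alpha^{m_{\alpha,j}}\cL_{P',j}$ whenever $\Sigma(P)\setminus\Sigma(P')=\{\alpha\}$. The module $\cL(\sigma)$ is isomorphic to the direct sum of the ideals
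\[
I_j:=\Bigl(\prod_{\alpha\in\Sigma(P)}h_\alpha^{\max(m_{\alpha,j},0)}\ :\ P\in\cP(M)\Bigr)\subset S_M.
\]
If $\chi$ is regular, the same holds for $\cL_P(\sigma)_\chi$ and $\cL(\sigma)_\chi$, and then the hypothesis is needed only for $y\in\supp D'$.
\end{lemma}
\begin{proof}
The intertwining operators act trivially on the multiplicity space of $\sigma$, so we may work with one copy of $\sigma$. Consider the full Hecke algebra of level $K$ at the points of $\supp D$. The composition factors of $\cA_P(\sigma)$ over this algebra are pairwise non-isomorphic. By the density theorem, some element of the algebra has distinct eigenvalues on $\cA_P(\sigma)$. Its characteristic polynomial on $\cL_P(\sigma)$ does not depend on $P$. By Hensel's lemma, its eigenlines decompose all the lattices at once.

By (E2), adjacent lattices agree after inverting $h_\alpha$. Since $S_M$ is factorial, $\cL_{P,j}$ and $\cL_{P',j}$ differ by a power of $h_\alpha$. The $h_\alpha$-adic valuation does not change across any other wall, and the chambers on one side of $\ker h_\alpha$ are connected by galleries on that side. So the exponent depends only on $\alpha$ and $j$. Up to a factor independent of $P$, the lattice $\cL_{P,j}$ is then generated by the displayed product.

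For regular $\chi$, the factor at $x$ of $\cL_P(\sigma)_\chi$ has rank at most one. We repeat the argument with the Hecke algebra at $\supp D'$, which commutes with $\cH$.
\end{proof}

Let $M=T$, $\eta=\sigma\circ\check\alpha$ and $u:=h_\alpha(\Re\sigma)\ge0$. Then (E2) and (E3) give
\begin{equation}\label{eq:orders}
\begin{aligned}
m_{\alpha,j}&=0&&\text{if $u=0$ or $u>1$},\\
m_{\alpha,j}&=\ord_{s=0}L(s,\eta)&&\text{if $0<u<1$},\\
m_{\alpha,j}&\ge0&&\text{if $u=1$ and $\eta\ne|\cdot|$},\\
m_{\alpha,j}&\ge-1&&\text{if $\eta=|\cdot|$}.
\end{aligned}
\end{equation}
In the last case, the number of $j$ with $m_{\alpha,j}=-1$ is the rank of the residue of the intertwining operator on the lattice being decomposed.

\begin{lemma}\label{l:wheel}
Let $M=T$, and let $\alpha,\beta,\gamma$ be roots with $\check\gamma=\check\alpha+\check\beta$. Suppose that $m_{\gamma,j}=-1$ and that the roots with positive exponent are exactly $\alpha,\beta,-\gamma$. Then the minimal number of generators of $I_j$ is two.
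\end{lemma}
\begin{proof}
The forms $h_\alpha,h_\beta,-h_\gamma$ add up to zero. So on every chamber at least one of them is positive, and each is the only positive one on some chamber. Hence
\[
I_j=(h_\alpha^{m_{\alpha,j}},\,h_\beta^{m_{\beta,j}},\,h_\alpha+h_\beta)=(h_\alpha^{\min(m_{\alpha,j},m_{\beta,j})},\,h_\alpha+h_\beta).
\]
This ideal has height two, so it is not principal.
\end{proof}

\section{The $\PGL_n$ case}\label{s:PGLn}
In this section $G=\PGL_n$. We write $\chi=(\chi_1,\dots,\chi_n)$ with $\prod\chi_i=1$. Resonance means that $\chi_j=\chi_i\nu$ for some $i\ne j$, with $i<j$ if $d\ge1$. The groups $W_\chi$ and $W_\sigma$ are products of symmetric groups. They act as reflection groups on $\fa_T^*$ and $\fa_M^*$, respectively.

We use the following known results.
\begin{enumerate}[label=(G\arabic*)]
\item The functor of Whittaker coinvariants is exact, and parabolic induction preserves its dimension. In particular, a principal series has exactly one generic constituent \cite{BZ}.
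\item If $\chi_j\ne\chi_i\nu$ for all $i<j$, then every nonzero subrepresentation of $\Ind_B\chi$ is generic. If this holds for all $i\ne j$, then $\Ind_B\chi$ is irreducible. See \cite[4.2, 4.11]{BZ} and \cite{JS}.
\item Local components of cuspidal representations are generic \cite{Sha}.
\item A representation in the residual spectrum of $\GL_m$ is a Speh representation built from a cuspidal representation of $\GL_{m/b}$, with $b\ge2$ \cite{MW89}. Its local components are not generic, by \cite[9.7]{Zel}.
\end{enumerate}

\subsection{Spaces of eigenforms at non-resonant eigenvalues}

\begin{lemma}\label{l:generic}
Let $\chi$ be non-resonant. Then $\chi$ occurs in an irreducible representation $\tau$ of $M(F_x)$ if and only if $\tau$ is the generic constituent of the principal series of $M(F_x)$ induced from $\chi$. In this case $\tau^{K_{M,x}}/\fm_\chi$ is one-dimensional. Moreover, $\chi$ is not residual.
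\end{lemma}
\begin{proof}
For $d=0$ the principal series is irreducible. For $d\ge1$, by \eqref{eq:Frob}, $\chi$ occurs in $\tau$ if and only if $\tau$ embeds in the principal series. So the first two claims follow from (G1) and (G2), applied to each block of $M$. By (E2), (G1) and (G4), the representations in Definition~\ref{def:residual} have no generic constituent at $x$. The first claim for $M=G$ shows that $\chi$ does not occur in them.
\end{proof}

\begin{proposition}\label{p:PGLn}
Let $(M,\sigma)$ be adapted, and let $\chi$ be non-residual for it. Assume that $d=0$ or that $\chi$ is non-resonant. Then the contribution of the class is the sum of $\kappa_{M'}(\chi)c_{M'}n(\sigma')$ over its adapted pairs $(M',\sigma')$.
\end{proposition}
\begin{proof}
Choose $Q$ as in Proposition~\ref{p:largest}. Then $\cL(\sigma)_\chi\simeq Y^{\oplus c_Mn(\sigma)}$, where $Y$ is the $\chi$-part of the formal family $(\Ind_Q\sigma_{\xi,x})^{K_x}$. Let $I\subset S_M$ be the ideal generated by the image of the maximal ideal of $Z$, so that $\dim S_M/I=e_M(\chi)$.

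\emph{Step 1: $Y/\fm_\chi\simeq S_M/I$.} For $d=0$ we have $Y\simeq S_M$, and this is Lemma~\ref{l:center}. Let $d\ge1$. By Lemma~\ref{l:center}, $Y$ is a module over the local ring $S_M\otimes_Z\widehat\cH$. By Chevalley's theorem this ring is free of rank $|W_\chi|$ over $S_M$.

The constituents of $\Ind_Q\sigma_x$ are among those of $\Ind_B\chi$, and by (G1) and (G3) they include the generic one, once. By Lemma~\ref{l:generic}, $\chi$ occurs in no other constituent. Hence $m(\Ind_Q\sigma_x,\chi)=m(\Ind_B\chi,\chi)=|W_\chi|$, and $Y$ is also free of rank $|W_\chi|$ over $S_M$.

By \eqref{eq:Frob}, the fiber of $Y$ at the maximal ideal of $S_M\otimes_Z\widehat\cH$ is dual to
\[
\Hom(\Ind_Q\sigma_x,\Ind_B\chi).
\]
By (G2), a nonzero homomorphism has generic image. It therefore induces a nonzero map between the one-dimensional spaces of Whittaker coinvariants. So this space of homomorphisms has dimension at most one, and $Y$ is cyclic. Comparing ranks, we get $Y\simeq S_M\otimes_Z\widehat\cH$, and the claim follows.

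\emph{Step 2: invariants.} By Step 1, $E:=\cL(\sigma)/\fm_\chi$ is free of rank $c_Mn(\sigma)$ over $S_M/I$. Elements of $W_\sigma$ have representatives in $W_\chi$, so $I$ is generated by $W_\sigma$-invariants. Since $W_\sigma$ is a reflection group, $S_M\simeq S_M^{W_\sigma}\otimes\CC[W_\sigma]$. Hence $S_M/I$ is a multiple of the regular representation.

Lift the fiber of $E$ to a $W_\sigma$-stable subspace $E_0\subset E$. Then $E\simeq(S_M/I)\otimes E_0$ is again a multiple of the regular representation. The contribution is therefore
\[
c_M\,n(\sigma)\,e_M(\chi)/|W_\sigma|.
\]

\emph{Step 3: counting adapted pairs.} For $w\in W_\chi$, the representation $w\sigma_x$ is a constituent of the principal series induced from $\chi$. It is spherical if $d=0$ and generic if $d\ge1$, so $\chi$ occurs in it. Thus the adapted pairs form a full $W_\chi$-orbit, of size $[W_\chi:W_\chi\cap W_M]/|W_\sigma|$. The product $\kappa_{M'}(\chi)c_{M'}n(\sigma')$ is constant on this orbit, and its sum is the number found in Step~2.
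\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Lemma~\ref{l:generic}, $\chi$ is not residual. By the same lemma and Lemma~\ref{l:duality}, $s_M(\chi)$ is the sum of $n(\sigma)$ over the adapted pairs $(M,\sigma)$. Now sum Proposition~\ref{p:PGLn} over all classes and apply Theorem~\ref{t:lattice}.
\end{proof}

\subsection{Spaces of eigenforms for $\PGL_2$}
For any $G$ and $\chi$, the classes with $M=G$ together contribute $s_G(\chi)$, by Lemma~\ref{l:duality}.

\begin{proof}[Proof of Theorem~\ref{t:C}(i)]
The ring $S_T$ is a discrete valuation ring, so every $\cL(\sigma)_\chi$ with $M=T$ is free. Proposition~\ref{p:Borel} gives $\dim_\chi=c_Ts_T(\chi)+s_G(\chi)$ for all $\chi$. For $d=0$ this is the stated formula. For $d\ge1$ we sum over the $\chi$ that send $\Phi$ to $\lambda$ and use \eqref{eq:N}.

By the duality of Lemma~\ref{l:duality}, $\Phi-\lambda$ is surjective on all functions if and only if it is injective on $\cC=\cC_{[G]}\oplus\cC_{[T]}$. It is invertible on all but finitely many fibers of $\cC_B$, hence on the space $\cV\supset\cC_{[T]}$. So its kernel on $\cC$ consists of the cuspidal $\lambda$-eigenforms.

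Finally, let $d\ge1$. The $K_x$-fixed vectors of a principal series of level $d$ have dimension $|\PP^1(\cO_x/\pi_x^d)|>2$, while its Jacquet module has dimension $2$. Hence $\Phi$ is singular on every fiber of $\cC_B$, and so on $\cV$. By Galois descent it is singular on $\cV^W$. By \eqref{eq:shuffle}, $\cC_{[T]}/\Phi\cC_{[T]}$ then has positive rank over $R^W$. Its dual lies in $\ker\Phi$, which is therefore infinite-dimensional.
\end{proof}

\subsection{Spaces of eigenforms for $\PGL_3$}
Theorem~\ref{t:C}(ii) follows from Theorem~\ref{t:lattice} and the next two propositions.

\begin{proposition}
For $G=\PGL_3$ and any $\chi$, the classes with $M=T$ together contribute $c_Ts_T(\chi)+|\PP^2(\cO_{D'})|\,z(\chi)$.
\end{proposition}
\begin{proof}
A principal series of $\GL_3(F_y)$ has no repeated composition factor. For a regular character this is seen on the Jacquet module. For a permutation of $(a,a,b)$, the principal series is irreducible unless $b=a|\cdot|_y^{\pm1}$. In that case it has two constituents, of which exactly one is generic \cite[4.2, 9.7]{Zel}. So Lemma~\ref{l:diagonal} applies to every $\sigma=(\sigma_1,\sigma_2,\sigma_3)$.

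Choose $\sigma$ in its class with $\Re\sigma$ dominant. Fix $j$, and write $m_{12},m_{23},m_{31}$ for the exponents of the roots $e_1-e_2$, $e_2-e_3$, $e_3-e_1$. Unless these three numbers are all positive or all negative, some $P$ has $m_{\alpha,j}\le0$ for all $\alpha\in\Sigma(P)$, and then $I_j=S_T$. They are not all negative: by \eqref{eq:orders}, $m_{12},m_{23}<0$ forces $\sigma_1/\sigma_3=|\cdot|^2$ and $m_{31}=0$. If they are all positive, then \eqref{eq:orders} gives $\sigma_1/\sigma_3=|\cdot|$ and $L(0,\sigma_1/\sigma_2)=0$. In other words,
\begin{equation}\label{eq:wheel}
\sigma=(\omega|\cdot|^{1/2},\ \omega^{-2},\ \omega|\cdot|^{-1/2}),\qquad L(\tfrac12,\omega^3)=0.
\end{equation}
For all other classes $\cL(\sigma)$ is free, and Proposition~\ref{p:Borel} applies.

Now let $\sigma$ be as in \eqref{eq:wheel}. By Weil's Riemann hypothesis $\omega$ is unitary, so it is determined by the class. The class contributes only if $\chi$ is a permutation of $\sigma_x$. Then $\chi$ is regular, and by Proposition~\ref{p:regular} we must count generators of $\cL(\sigma)_\chi$, which has rank $c_T$. Apply Lemma~\ref{l:diagonal} to this module. By \eqref{eq:orders} and the functional equation, $m_{12},m_{23}>0$ for all $j$. The ideal $I_j$ is principal if $m_{31}\le0$, and needs two generators if $m_{31}=1$, by Lemma~\ref{l:wheel}.

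So the contribution exceeds $c_T$ by the dimension of the $\chi$-part of the image of the residue for the root $e_1-e_3$. By (E3), this image is the space of $K$-fixed vectors in the representation induced from $(\omega\circ\det)\otimes\omega^{-2}$. By Lemma~\ref{l:local} and the count in \eqref{eq:induced}, its $\chi$-part has dimension $|\PP^2(\cO_{D'})|$ if $\omega$ is counted by $z(\chi)$, and is zero otherwise.
\end{proof}

\begin{proposition}
For $G=\PGL_3$ and any $\chi$, the classes with $M\ne T,G$ together contribute $\sum_{M\ne T,G}\kappa'_M(\chi)c_Ms_M(\chi)$.
\end{proposition}
\begin{proof}
Let $(M,\sigma)$ be adapted. Here $W(M)=1$, and by (G4) no $\chi$ is residual for $(M,\sigma)$. Principal series of $\GL_2$ have no repeated composition factor, so the pair adds $n(\sigma)$ to $s_M(\chi)$. Propositions~\ref{p:largest}, \ref{p:regular} and~\ref{p:PGLn} settle all cases except the one where $d\ge1$ and $\chi$ is resonant and not regular.

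In that case the entries of $\chi$ take exactly two values $a$ and $a\nu$, and $W_\chi$ is generated by a transposition $w$. We must show that $(M,\sigma)$ is the only adapted pair in its class and that the class contributes $c_Mn(\sigma)$. The coordinate on $\fa_T^*$ fixed by $w$ is nonzero on the line $\fa_M^*$, so $Z\to S_M$ is surjective. Take $Q$ as in Proposition~\ref{p:largest}. By Lemma~\ref{l:center} and \eqref{eq:Frob}, the contribution is
\[
c_Mn(\sigma)\dim\Hom(\Ind_Q\sigma_x,\Ind_B\chi).
\]
This space of homomorphisms is nonzero, since $\chi$ occurs in $\Ind_Q\sigma_x$.

Suppose that $w\notin W_M$. The $\GL_2$-blocks of $M$ and $wMw^{-1}$ are the two pairs of positions where $\chi$ has different entries. Since $\chi$ is resonant, on one of these blocks it reads $(a,a\nu)$, and this character occurs only in a one-dimensional representation of $\GL_2(F_x)$. By (G3), this is the block of $wMw^{-1}$, and $w\sigma$ is not adapted. Lemma~\ref{l:local}(ii) gives $m(\Ind_Q\sigma_x,\chi)=1$, which suffices.

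Suppose that $w\in W_M$. Then the adapted pair is unique. By the choice of $Q$, the representation $\Ind_Q\sigma_x$ is isomorphic to $\Ind_B(a,a,a\nu)$ or $\Ind_B(a,a\nu,a\nu)$. By (G2) applied to the contragredient, all of its nonzero quotients are generic. So a nonzero homomorphism to $\Ind_B\chi$ is nonzero on Whittaker coinvariants, and the space of homomorphisms is one-dimensional.
\end{proof}

\section{General semisimple case}\label{s:general}
We return to an arbitrary split semisimple $G$.

\subsection{The dimension formula}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Theorem~\ref{t:lattice} and Proposition~\ref{p:regular}, $\dim_\chi$ is the sum, over all adapted pairs, of the minimal numbers of generators of the modules $\cL(\sigma)_\chi$. By the same proposition, $\sum_Mc_Ms_M(\chi)$ is the sum of their ranks. This proves \eqref{eq:main}, and shows that equality holds if and only if all these modules are free.

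By Proposition~\ref{p:largest} they are free when $\chi$ is not residual. By Lemma~\ref{l:nonresidual} this includes all unitary $\chi$. Suppose that $G$ has rank two and $\chi$ is non-resonant. The modules with $M=T$ are free by the same two statements. For $M\ne T$ the ring $S_M$ is a field or a discrete valuation ring, so every finite torsion-free module is free.
\end{proof}

\begin{remark}
If $\supp D\subset\{x\}$ and $\chi$ is regular, the hypothesis of Lemma~\ref{l:diagonal} is empty. Then, for every $G$ and also at residual $\chi$, the number $\dim_\chi$ is the total minimal number of generators of the ideals $I_j$ of all adapted pairs. Each of these ideals is determined by the orders of the rank one intertwining operators.
\end{remark}

\subsection{Jumps at zeros of the zeta function}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Since $X$ has positive genus, its zeta function has a zero $s_0$. We have $\Re s_0=\frac12$, and $1-s_0$ is also a zero. Let $\alpha,\beta$ be adjacent simple roots, and let $\gamma$ be the root with $\check\gamma=\check\alpha+\check\beta$. Define $\xi_0\in\fa_T^*$ by
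\[
h_\alpha(\xi_0)=s_0,\qquad h_\beta(\xi_0)=1-s_0,\qquad h_\delta(\xi_0)=2\quad\text{for the other simple roots }\delta,
\]
and let $\sigma$ be the twist of the trivial character of $T(\AA)$ by $\xi_0$. Since $\Re\xi_0$ is strictly dominant, every $\sigma_y$ is regular. So the local principal series have no repeated composition factor.

We have $\sigma\circ\check\gamma=|\cdot|$. By (E3), an intertwining operator across the wall of $\gamma$ has a nonzero residue on the spherical vector. The image of the local operator at $x$ is a nonzero subrepresentation of an unramified principal series, so some $W$-conjugate $\chi$ of $\sigma_x$ occurs in it. This $\chi$ is regular and occurs in the image of the residue.

Apply Lemma~\ref{l:diagonal} to $\cL(\sigma)_\chi$. By the choice of $\chi$, some $j$ has $m_{\gamma,j}=-1$. By \eqref{eq:orders}, $m_{\alpha,j}$ and $m_{\beta,j}$ are positive. Every other positive root $\delta$ has $h_\delta(\Re\xi_0)>1$, and hence $m_{\delta,j}=0$. By Lemma~\ref{l:wheel}, the ideal $I_j$ is not principal, so $\cL(\sigma)_\chi$ is not free. The same is then true for the adapted pair in the class of $\sigma$. By the proof of Theorem~\ref{t:A}, the inequality \eqref{eq:main} is strict.
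\end{proof}

\end{document}
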